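\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}

\title[The Eilenberg--Montgomery theorem]{Failure of the Eilenberg--Montgomery fixed point theorem without local convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact convex subset of a complete metrizable topological vector space and an upper semicontinuous multivalued map of this set into itself which has compact $\Q$-acyclic values and no fixed point. Thus Schauder's conjecture is false for acyclic maps. It follows that the rational Lefschetz theory of algebraic absolute neighbourhood retracts does not apply to all convex sets.
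\end{abstract}

\maketitle

\section{Introduction}
A compact space is called \emph{acyclic} if it is nonempty and its reduced Alexander--Spanier cohomology with rational coefficients vanishes; rational \v Cech homology gives the same notion. An \emph{acyclic map} of a compact space $X$ is an upper semicontinuous multivalued map $F$ of $X$ into itself with compact acyclic values. A fixed point of $F$ is a point $x$ such that $x\in F(x)$. Eilenberg and Montgomery \cite{EM} proved that one exists when $X$ is a compact absolute retract.

We prove that Schauder's fixed point conjecture is false for these maps.

\medskip\noindent
{\bf Theorem.} {\it There exist a compact convex subset $\Xi$ of a complete metrizable topological vector space and an acyclic map of $\Xi$ without fixed point.}

\medskip
Acyclic maps of a compact convex set do have fixed points when the ambient space is locally convex \cite{Be}. More generally, they do when the set is admissible in the sense of Klee, that is, when its identity is a uniform limit of continuous self-maps with images in finite-dimensional subspaces \cite{Pa1}. See \cite{Pa2} for the problems surrounding Schauder's conjecture.

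For arbitrary metrizable convex sets, the literature asserts the opposite of our theorem. Kim \cite{Ki} derives the existence of fixed points from the simplicial approximation property claimed in \cite{Do}. Cauty \cite{Ca2} introduces algebraic absolute neighbourhood retracts (algebraic ANRs), extends the Eilenberg--Montgomery theorem to them, and states in his Theorem 8 that they include all metrizable convex sets. The following consequence of our construction locates the disagreement. We prove it without using the results of \cite{Ca2}.

\medskip\noindent
{\bf Corollary.} {\it The compact convex set $\Xi$ is not an algebraic ANR over $\Q$. It is not admissible, and it is not an absolute retract.}

\medskip
Theorem 8 of \cite{Ca2} underlies the Lefschetz theorems of \cite{Ca3} for locally equiconnected spaces and of \cite{Ca4} for finite unions of convex sets, where it enters through Lemma 6. Those proofs therefore need repair. Their conclusions about single-valued maps, and in particular Schauder's original conjecture, are not contradicted here. Nor do we decide the case of values that are acyclic over $\mathbb Z$.

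The proof starts from an explicit inverse limit $K$ of manifolds. It carries a class in twisted de Rham cohomology \cite{AS} which is nonzero at every finite stage, but which vanishes on $K$ modulo every power of the periodicity variable. The model for this is the compactum of Kahn used by Taylor \cite{Ta}, with twisted cohomology in place of $K$-theory. In Section 3 we embed $K$ in a compact convex set so that all these vanishing statements hold on one fixed neighbourhood of $K$. The idea of transferring a pathology of a compactum to its linear hull comes from Cauty's noncompact example \cite{Ca1}. That averages of many nearby points can move far away inside a totally bounded convex set was discovered by Roberts \cite{Ro}.

In Section 5 the twisted class yields a cohomological correspondence which has trace one, although it covers the antipodal map of $S^3$. From it we obtain an algebraic substitute for a fixed point free map. Section 4 shows, by an argument modelled on Adams resolutions, that every such substitute gives an actual acyclic map on a larger convex set.

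Differential forms make real coefficients convenient in Sections 2, 3 and 5, while Section 4 requires rational ones. Characteristic zero is essential in Lemmas 2 and 7.

\section{Preliminaries}
A compactum is a compact metrizable space. Cohomology means sheaf cohomology, with real coefficients unless others are indicated. For constant coefficients on a compactum it is Alexander--Spanier cohomology. Morphisms of complexes of sheaves are taken in the derived category of complexes bounded below, and direct images $f_*$ are derived. We use proper base change, the projection formula and Poincar\'e--Verdier duality as in \cite[Chapters II, III]{KS}.

\begin{defi}
Let $X,Y$ be compacta and $R\subset X\times Y$ a closed set, with projections $p:R\to X$ and $q:R\to Y$. A correspondence on $R$ is an element of $\Cor(R)=\Hom(p_*\R_R,\R_X)$. The relation $R$ is split if the canonical morphism $\Q_X\to p_*\Q_R$ has a left inverse.
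\end{defi}

A correspondence $\ph$ induces a linear map
$$\ph^*:H^*(Y)\xrightarrow{q^*}H^*(R)\longrightarrow H^*(X).$$
If $R\subset R'$, there is a natural map $\Cor(R)\to\Cor(R')$ which leaves $\ph^*$ unchanged. Correspondences on different relations can therefore be added on their union. The graph of a continuous map $f$ carries a correspondence inducing $f^*$. If $A\subset X$ and $Y'\subset Y$ are closed, then $p_*\R_{A\times Y'}\cong\bigoplus_iH^i(Y')\otimes\R_A[-i]$, so
\begin{equation}\label{prod}
\Cor(A\times Y')=\prod_i\Hom\bigl(H^i(Y'),H^i(X,X\setminus A)\bigr).
\end{equation}
In particular, a correspondence on $X\times Y$ is determined by the map it induces.

If some $\ph\in\Cor(R)$ satisfies $\ph^*(1)=1$, then $R$ is split. Indeed, a $\Q$-linear retraction $\R\to\Q$ gives the left inverse $p_*\Q_R\to p_*\R_R\to\R_X\to\Q_X$.

\medskip
Let $N$ be a compact smooth manifold, possibly with corners, and $\xi$ a closed $3$-form on $N$. Let $u$ be a variable of degree $-2$. We write $\cL(\xi)$ for the complex of sheaves $\Omega_N[u]$ with differential $d+u\xi$, and $H^*(N,\xi)$ for the cohomology of its global sections. For $n\ge1$, put $\cL_n(\xi)=\cL(\xi)/u^n$. In each degree, $H^*(N,\xi)=H^*(N;\cL_n(\xi))$ for large $n$.

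The powers of $u$ exhibit $\cL_n(\xi)$ as an iterated extension of the shifted constant sheaves $\R[2i]$, $0\le i<n$. In particular $\cL_1(\xi)\cong\R$, and $f^{-1}\cL_n(\xi)\cong\cL_n(f^*\xi)$ for smooth $f$. The exterior product maps $\cL(\xi)\otimes\cL(\xi')$ to $\cL(\xi+\xi')$. If $\xi-\xi'=d\zeta$, multiplication by $e^{u\zeta}$ identifies $\cL(\xi)$ with $\cL(\xi')$. These identifications are compatible with products and with reduction modulo $u^n$.

Let $G=S^3$ be the group of unit quaternions, $\omega$ its invariant volume form of mass one, and $S=S^2$. Let $B\subset\R^7$ be the manifold obtained from $G\times S$ by removing a small open $5$-ball away from the wedge $G\vee S$, where $G$ has base point $1$. This wedge is a deformation retract of $B$. Denote the projections by $g:B\to G$ and $g':B\to S$. We write $\omega$ also for $g^*\omega$. We write $\cL_n$ for $\cL_n(\omega)$ and for its inverse image on any space equipped with a map to $B$ or $G$.

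Since $H^i(B)=0$ for $i\ge4$, reduction gives isomorphisms
$$H^2(B,\omega)\cong H^2(B;\cL_n)\cong H^2(B).$$
Let $y$ be the class, in any of these groups, whose integral over $S$ is $1$. On a power of $B$, we denote by $\omega_i$ and $y_i$ the pullbacks from the $i$-th factor.

\begin{lem}
There is a smooth map $\mu:B^2\to B$ with the following property. Define $\mu_l:B^{2^l}\to B$ by $\mu_0=\mathrm{id}$ and $\mu_{l+1}=\mu\circ(\mu_l\times\mu_l)$. Then $\mu_l^*\omega$ is cohomologous to $\sum_i\omega_i$, and a resulting identification of coefficients takes $\mu_l^*y$ to a nonzero multiple of $u^{2^l-1}y_1\cdots y_{2^l}$. In particular $\mu_l^*y\ne0$.
\end{lem}

\begin{proof}
Let $w:S^4=\partial B\to B$ be the inclusion. Then $w^*y\ne0$. Otherwise the Mayer--Vietoris sequence would extend $y$ to a twisted cocycle $y'+uy''$ on $G\times S$. The equation $dy''+\omega y'=0$ would then say that the product of the generators of $H^3(G\times S)$ and $H^2(G\times S)$ is zero.

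Define a map $(G\vee S)^2\to B$ as follows. On $S\times S$ it is the collapse onto $S\wedge S=S^4$, followed by a pointed map homotopic to $w$. Elsewhere it is $(b_1,b_2)\mapsto g(b_1)g(b_2)\in G\subset B$. The two formulas agree on $S\vee S$. Let $\mu:B^2\to B$ be a smooth map in the corresponding homotopy class. Restriction to the two copies of $G$ shows that $\mu^*\omega$ is cohomologous to $\omega_1+\omega_2$.

The spectral sequence of the filtration by powers of $u$ begins with $H^*(B^2)[u]$ and the differential $u(\omega_1+\omega_2)$. In total degree $2$ it has the basis $y_1$, $y_2$, $uy_1y_2$, $u^2\omega_1\omega_2$. The first two elements have independent differentials, and the last is the differential of $u\omega_2$. Hence $H^2(B^2,\omega_1+\omega_2)$ has dimension at most one. It is spanned by $uy_1y_2$, whose restriction to $S\times S$ is nonzero.

The twisting form is exact on $S^4$, and the collapse induces an injection $H^*(S^4)[u]\to H^*(S\times S)[u]$. Since $w^*y\ne0$, the restriction of $\mu^*y$ to $S\times S$ is nonzero. This proves the formula for $l=1$, and the general case follows by taking products. Finally, $u^{2^l-1}y_1\cdots y_{2^l}$ is nonzero on $S\times\dots\times S$, where the twisting form vanishes.
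\end{proof}

\begin{defi}
A continuous map $f$ from a compactum $Z$ to $B$ is $n$-null if $f^*y=0$ in $H^2(Z;\cL_n)$.
\end{defi}

\begin{lem}
$(i)$ A map homotopic to an $n$-null map is $n$-null.

$(ii)$ If $f$ becomes $n$-null on a finite surjective covering of $Z$, then $f$ is $n$-null.

$(iii)$ Let $f=(f_i):Z\to B^{2^l}$. If $Z$ is a union of closed sets $Z_i$, $1\le i\le2^l$, such that $f_i|Z_i$ is $n$-null, then $\mu_l\circ f$ is $n$-null.

$(iv)$ If $2^l>n$, then $\mu_l\circ f$ is $n$-null for every $f:Z\to B^{2^l}$.
\end{lem}

\begin{proof}
The inverse image of $\cL_n$ on $Z\times[0,1]$ is an iterated extension of shifted constant sheaves. Restriction to either end is therefore an isomorphism in cohomology, which gives (i). The transfer, divided by the number of sheets, gives (ii).

In (iii), the class $f_i^*y$ comes from the complex $f_i^{-1}\cL_n$ restricted to $Z\setminus Z_i$ and extended by zero. The tensor product of these complexes is zero, so $f^*(y_1\cdots y_{2^l})$ vanishes with coefficients reduced modulo $u^n$. Now (iii) and (iv) follow from Lemma 1.
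\end{proof}

We also need a finiteness property, which holds in each degree separately.

\begin{lem}
Let $U,U'$ be closed subsets of a metrizable compact convex set, with $U$ in the interior of $U'$, and let $U'\to G$ be continuous. Then the restriction $H^i(U';\cL_n)\to H^i(U;\cL_n)$ has finite rank for all $i$ and $n$.
\end{lem}

\begin{proof}
Balanced neighbourhoods of zero show that a convex set is locally contractible. For constant coefficients, the assertion is then Wilder's theorem on locally compact, cohomologically locally connected spaces \cite[\S II.17]{Br}. It passes to an extension of two complexes by the long exact sequence, after inserting a third closed neighbourhood between $U$ and $U'$.
\end{proof}

\section{A property of convex hulls of compacta}
In this section we construct a compact convex set with an open subset on which a nontrivial twisted class is $n$-null for every $n$. The first step is to topologize the convex hull of an arbitrary compactum $K$. The hull must be totally bounded, but a measure close to $K$ must not be too diffuse at any scale.

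For a compact metric space $(K,d)$, we write $K(x,r)$ for the closed ball with centre $x$ and radius $r$. We write $P(K)$ for the space of probability measures with the weak topology. The mass of a closed ball is upper semicontinuous as a function of the measure and the centre, and that of an open ball is lower semicontinuous. For $j\ge1$, put
$$q_j=2^{j+7},\qquad M_j=q_j^{2q_j}.$$

\begin{lem}
Let $K$ be a nonempty compact metric space and $(\eps_j)_{j\ge1}$ a sequence of positive numbers. There exist a compact convex set $C$ in a complete metrizable topological vector space, containing $K$ topologically, a continuous map $z\mapsto\nu_z$ from $C$ to $P(K)$ with $\nu_x=\delta_x$ for $x\in K$, and an open neighbourhood $O$ of $K$ in $C$ such that, for $z\in O$,
\begin{equation}\label{heavy}
\nu_z\bigl\{x:\ \nu_z(K(x,\eps_j))\ge1/M_j\text{ for all }j\bigr\}\ge 3/4 .
\end{equation}
\end{lem}

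\begin{proof}
Let $\mathcal M$ be the vector space of finitely supported signed measures on $K$, and $\cP$ the set of probability measures in $\mathcal M$. Choose a decreasing sequence $r_j\in(0,1]$ with $r_jM_j\le\eps_j$. For a positive $\rho\in\mathcal M$, say that $\theta\ge0$ is \emph{$j$-good for $\rho$ at $x$} if
$$\rho\bigl(K(x,r_jM_j^{\theta})\bigr)\ge M_j^{-\theta}.$$
Every larger number is then $j$-good. Let $\vartheta_j^\rho(x)$ be the smaller of $1$ and the infimum of the $j$-good numbers. Put $\Theta_k^\rho=\sup_{j\ge k}\vartheta_j^\rho$. Since $M_j^s\ge1+s$ for $s\ge0$, if $\theta$ is $j$-good at $x$ then $\theta+d(x,x')/r_j$ is $j$-good at $x'$. Thus $\vartheta_j^\rho$ is $(1/r_j)$-Lipschitz.

We claim that
\begin{equation}\label{stab}
\int|\Theta_k^\rho-\Theta_k^\nu|\,d\nu\le\frac{12}{q_k}
\qquad\text{if }\nu\in\cP,\quad\rho\ge4^{-k}\nu,\quad\rho(K)\le4 .
\end{equation}
Fix $j\ge k$ and omit it from the notation. We have $M^{1/q}=q^2\ge4^k$. Hence, if $\theta$ is good for $\nu$, then $\theta+1/q$ is good for $\rho$. This gives $\vartheta^\rho\le\vartheta^\nu+1/q$.

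For the other direction, take $\theta\in\{1/q,2/q,\dots,1\}$. Let $A_\theta$ be the set of points at which $\theta$ is good for $\rho$ but $\theta+1/q$ is not good for $\nu$. A maximal subset of $A_\theta$ with mutual distances greater than $2rM^\theta$ has at most $4M^\theta$ points. The balls of radius $2rM^\theta\le rM^{\theta+1/q}$ about these points cover $A_\theta$, and each has $\nu$-mass less than $M^{-\theta-1/q}$. So $\nu(A_\theta)\le4/q^2$. Outside the union of the $q$ sets $A_\theta$ we have $\vartheta^\nu\le\vartheta^\rho+2/q$. Therefore $\int|\vartheta^\rho-\vartheta^\nu|\,d\nu\le6/q$, and summation over $j\ge k$ proves \eqref{stab}.

For $\nu,\nu'\in\cP$, write $\nu\sim_k\nu'$ if
\begin{equation}\label{close}
\Bigl|\int\Phi\bigl(x,\Theta_k^\nu(x)\bigr)\,d\nu(x)-\int\Phi\bigl(x,\Theta_k^{\nu'}(x)\bigr)\,d\nu'(x)\Bigr|\le\frac1{q_k}
\end{equation}
for every $\Phi:K\times[0,1]\to[0,1]$ that is $1$-Lipschitz for the metric $d(x,x')/r_k+|\theta-\theta'|$. Let $V_k\subset\mathcal M$ consist of the measures $t(\nu-\nu')$ with $|t|\le1$ and $\nu\sim_k\nu'$, together with the measures of total variation at most $1/q_k$. Put
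$$\|\sigma\|=\inf\Bigl\{\sum_i2^{-k_i}:\ \sigma=\sum_i\sigma_i\text{ (a finite sum)},\ k_i\ge1,\ \sigma_i\in V_{k_i}\Bigr\}.$$
This function is finite and subadditive. Also $\|t\sigma\|\le\|\sigma\|$ for $|t|\le1$, and $\|t\sigma\|\to0$ as $t\to0$. If $f:K\to[0,1]$ is $1$-Lipschitz, then \eqref{close} gives $|\int f\,d\sigma|\le\|\sigma\|$. So $\|\cdot\|$ defines a metrizable vector topology on $\mathcal M$, for which the inclusion $\cP\to P(K)$ is uniformly continuous.

Let $C$ be the closure of $\cP$ in the completion of $\mathcal M$, and let $z\mapsto\nu_z$ be the extension of this inclusion. The functions $\Phi$ in \eqref{close} form a compact family by Ascoli's theorem. Hence $\cP$ is a finite union of sets in each of which any two measures satisfy $\nu\sim_k\nu'$. These sets have diameter at most $2^{-k}$, so $C$ is compact. Since $\Theta_k^{\delta_x}(x)=0$, we have $\delta_x\sim_k\delta_{x'}$ when $d(x,x')\le r_k/q_k$. Thus $x\mapsto\delta_x$ embeds $K$ in $C$.

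Let $O$ be the set of points of $C$ at distance less than $1$ from $K$, and take $\nu\in O\cap\cP$. For some $a\in K$ we can write $\nu-\delta_a=\sum_i\sigma_i$, with $\sigma_i\in V_{k_i}$ and $\sum_i2^{-k_i}<1$. Put
$$\rho=\nu+\delta_a+\sum_i4^{-k_i}(\nu_i+\nu'_i),$$
where the sum runs over the terms of the first kind, $\sigma_i=t_i(\nu_i-\nu_i')$ with $\nu_i\sim_{k_i}\nu_i'$. Then $\rho(K)\le3$ and $\Theta_1^\rho(a)=0$. For each $k$ we have $\Theta_1^\rho(x)=\Phi_k(x,\Theta_k^\rho(x))$, where
$$\Phi_k(x,\theta)=\max\bigl(\vartheta_1^\rho(x),\dots,\vartheta_{k-1}^\rho(x),\theta\bigr)$$
is one of the functions allowed in \eqref{close}. By \eqref{stab} and \eqref{close}, each term of the first kind satisfies $|\int\Theta_1^\rho\,d\sigma_i|\le25/q_{k_i}$. The other terms satisfy this trivially. One more application of \eqref{stab} gives
$$\int\Theta_1^\nu\,d\nu\le\frac{12}{q_1}+\sum_i\frac{25}{q_{k_i}}\le\frac{31}{128}<\frac14 .$$
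At a point where $\Theta_1^\nu<1$, the number $1$ is $j$-good for $\nu$ for all $j$. Hence $\nu$ satisfies \eqref{heavy}.

The pairs $(\nu,x)$ such that $\nu(K(x,\eps_j))\ge1/M_j$ for all $j$ form a closed set $A\subset P(K)\times K$. The function $\nu\mapsto(\delta_\nu\otimes\nu)(A)$ is therefore upper semicontinuous. Since $O\cap\cP$ is dense in $O$, inequality \eqref{heavy} holds on all of $O$.
\end{proof}

The next lemma selects small clusters from a family of subsets of $K$. The number of pieces it uses does not depend on the dimension of the parameter space.

\begin{defi}
Let $Z$ be a compactum. A closed set $T\subset Z\times K$ is thick if its interior projects onto $Z$. Its fibre over $z$ is denoted by $T_z\subset K$.
\end{defi}

\begin{lem}
Let $T\subset Z\times K$ be thick, and suppose that each $T_z$ is a union of at most $M$ sets of diameter at most $\eps$. Then $Z$ is a union of $M^3+M$ closed sets, each of which has a finite surjective covering $\tilde Z$ and a thick set $\tilde T\subset\tilde Z\times K$ with the following property: if $\tilde z$ lies over $z$, then $\tilde T_{\tilde z}$ is a subset of $T_z$ of diameter at most $4^{M^2+1}\eps$.
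\end{lem}

\begin{proof}
For $1\le k\le M^2+1$, put $\rho_k=4^k\eps$. Let $Z_k$ be the open set of those $z$ for which no distance between points of $T_z$ lies in $[\rho_k,2\rho_k]$. These distances lie in a union of at most $M^2$ intervals of length $2\eps$, each of which meets at most one interval $[\rho_k,2\rho_k]$. So the $Z_k$ cover $Z$.

For $z\in Z_k$, the relation $d(x,x')<\rho_k$ is an equivalence relation on $T_z$. It has at most $M$ classes, which are compact and which we call clusters. Let $O_1,\dots,O_s$ be the closed $\rho_k/4$-neighbourhoods of the clusters over a point $z_0\in Z_k$. Each has diameter less than $2\rho_k$, and their mutual distances exceed $\rho_k$. For $z$ near $z_0$, their interiors cover $T_z$. The clusters over $z$ are then exactly the nonempty sets $T_z\cap O_i$.

Choose a continuous function $h\ge0$ on $Z\times K$ that is positive exactly on the interior of $T$. Define the weight of a cluster over $z$ to be the maximum of $h(z,\cdot)$ on it. List the weights as $w_1(z)\ge\dots\ge w_{M+1}(z)=0$, adding zeros as necessary. Near $z_0$, these are the continuous functions $\max_{O_i}h(z,\cdot)$ and zeros, arranged in order. So they are continuous on $Z_k$, and $w_1>0$ because $T$ is thick. The open sets
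$$Z_{k,l}=\{z\in Z_k:\ w_l(z)>w_{l+1}(z)\},\qquad1\le l\le M,$$
therefore cover $Z_k$.

Near a point $z_0\in Z_{k,l}$, the $l$ heaviest clusters lie in the same $l$ sets $O_i$. The pairs $(z,A)$, where $A$ is one of these clusters, thus form an $l$-sheeted covering of $Z_{k,l}$. Put $\tilde T_{(z,A)}=A$. Locally $\tilde T$ is the part of $T$ lying in $Z\times O_i$. Hence it is closed, and each of its fibres meets its interior, because $A$ has positive weight. It remains to shrink the cover $(Z_{k,l})$ to a closed cover.
\end{proof}

From now on, $K$ is the space of families $x=(x_v)$ of points of $B$, indexed by finite binary words, such that
$$x_v=\mu(x_{v0},x_{v1})\qquad\text{for every }v .$$
It is the inverse limit of the manifolds $B^{2^l}$, so it is a nonempty compactum. Fix a metric $d$ on $K$, and define $\pi:K\to B$ by $\pi(x)=x_\emptyset$.

\begin{lem}
There exist a compact convex set $C\supset K$ in a complete metrizable topological vector space and an open neighbourhood $W$ of the graph of $\pi$ in $C\times B$ such that the projection $Z\to B$ is $n$-null for every compact $Z\subset W$ and every $n$.
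\end{lem}

\begin{proof}
Put $N_j=2M_j$. For $j\ge0$, choose an integer $l_j$ with $2^{l_j}\ge N_{j+1}^3+N_{j+1}$, and put $m_j=\sum_{i<j}l_i$. Fix a neighbourhood retraction of $\R^7$ onto $B$. Fix $\eta>0$ such that any two maps into $B$ at distance at most $2\eta$ are homotopic. If $T\subset Z\times K$ is thick, say that a continuous map $f:Z\to B$ \emph{follows $T$ at $v$} when $|f(z)-x_v|\le\eta$ for all $(z,x)\in T$.

For every $j\ge0$ there is a number $\kappa_j>0$ with the following property.

\medskip\noindent
$(*)$ If the fibres of a thick set $T$ have diameter at most $\kappa_j$ and $|v|=m_j$, there are maps $f_w:Z\to B$, $|w|=l_j$, such that $f_w$ follows $T$ at $vw$ and $\mu_{l_j}\circ(f_w)$ follows $T$ at $v$.

\medskip
Indeed, since $T$ is closed, there are a finite partition of unity $(\chi_i)$ on $Z$ and points $x^i\in K$ such that $d(x,x^i)\le2\kappa_j$ whenever $(z,x)\in T$ and $\chi_i(z)>0$. Define $f_w$ by retracting $\sum_i\chi_ix^i_{vw}$ onto $B$. By uniform continuity, this works once $\kappa_j$ is small enough, independently of $Z$ and $T$. We also require that $d(x,x')\le\kappa_0$ imply $|\pi(x)-\pi(x')|\le\eta/2$.

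For $j\ge1$, put $\eps_j=\kappa_j/(8\cdot4^{N_j^2+1})$. Let $C$, $\nu_z$ and $O$ be given by Lemma 4. Let $W$ be the set of $(z,b)\in O\times B$ for which there is $a\in K$ with
\begin{equation}\label{W}
\nu_z\{x:d(x,a)<\kappa_0/4\}>2/3,\qquad|b-\pi(a)|<\eta/2 .
\end{equation}
This set is open and contains the graph of $\pi$.

Now fix $n$, and choose $J$ with $2^{l_J}>n$. We prove the following assertion by descending induction on $j$, for $0\le j\le J$.

\medskip\noindent
$(A_j)$ Let $Z$ be any compactum and $T\subset Z\times K$ a thick set. Suppose that each fibre has diameter at most $\kappa_j$ and is, for every $i$ with $j<i\le J$, a union of at most $N_i$ sets of diameter at most $8\eps_i$. Then every map that follows $T$ at a word $v$ of length $m_j$ is $n$-null.

\medskip
Such a map is within $2\eta$ of the map $\mu_{l_j}\circ(f_w)$ given by $(*)$, so it suffices to treat the latter. For $j=J$, apply Lemma 2(iv). For $j<J$, apply Lemma 5 with $M=N_{j+1}$ and $\eps=8\eps_{j+1}$. Adding empty sets, we obtain a closed cover $(Z_w)$ indexed by the words of length $l_j$. Over a finite covering of $Z_w$ there is a thick set satisfying the hypotheses of $(A_{j+1})$, and the lift of $f_w$ follows it at $vw$. This lift is $n$-null by induction. Parts (ii) and (iii) of Lemma 2 now give $(A_j)$.

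Finally, let $Z\subset W$ be compact. Let $T$ be the closed set of those $((z,b),x)\in Z\times K$ for which
$$\nu_z(K(x,\kappa_0/2))\ge2/3,\qquad\nu_z(K(x,2\eps_i))\ge1/N_i\quad(1\le i\le J).$$
Given $(z,b)\in Z$, take $a$ as in \eqref{W}. The set in \eqref{heavy} contains a point $x$ with $d(x,a)<\kappa_0/4$. At this point all the above inequalities are strict, even for open balls. Hence $T$ is thick.

Two sets of mass at least $2/3$ meet. So the fibre of $T$ over $(z,b)$ has diameter at most $\kappa_0$ and lies within $\kappa_0$ of $a$. It follows that the projection $Z\to B$ follows $T$ at the empty word. A subset of a fibre with mutual distances greater than $4\eps_i$ has at most $N_i$ points, so the fibre is covered by $N_i$ balls of radius $4\eps_i$. Thus $(A_0)$ applies.
\end{proof}

\section{A property of split relations}
The result of this section converts a split relation that misses the diagonal into an acyclic map without fixed point. Coefficients are rational throughout the section.

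Let $P$ be a finite partially ordered set. A \emph{diagram} is a covariant functor from $P$ to pointed compacta. It is acyclic if all its terms are. Reduced suspensions and mapping cones are formed term by term. Let $\sD(P)$ be the derived category of contravariant functors from $P$ to $\Q$-vector spaces. The Alexander--Spanier cochains of the pairs $(Y_p,*)$ form an object $\sC(Y)$ of $\sD(P)$. By homotopy invariance and strong excision \cite[\S\S6.5, 6.6]{Sp}, a morphism of diagrams $f:X\to Y$ gives a distinguished triangle
$$\sC(\Cone f)\longrightarrow\sC(Y)\xrightarrow{f^*}\sC(X)\longrightarrow ,$$
and there is a natural isomorphism $\sC(\Sigma Y)\cong\sC(Y)[-1]$.

We use the following theorem of Serre \cite[Chapter V, \S2]{Se}: if $n$ is odd, every rational class of degree $n$ on a finite complex has a nonzero multiple that is induced by a map to $S^n$. By continuity, the same holds on a compactum. Now let $Z$ be a pointed compactum and $a\in\tilde H^n(Z)$, where $n\ge0$ is arbitrary. Applying the theorem to $Z$ or to $\Sigma Z$, according to the parity of $n$, we obtain a pointed map $\Sigma Z\to S^{n+1}$ inducing a nonzero multiple of the suspension of $a$.

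\begin{lem}
If $f:X\to Y$ is a morphism of diagrams and $f^*=0$ in $\sD(P)$, then $\Sigma^kf$ factors through an acyclic diagram for some $k\ge0$.
\end{lem}

\begin{proof}
A factorization up to a homotopy of diagrams is sufficient, since the middle diagram can be replaced by a mapping cylinder. Let $I(Y)$ be the set of $p\in P$ such that $Y_q$ is not acyclic for some $q\ge p$. We argue by induction on its cardinality. If it is empty, $Y$ itself is acyclic.

Otherwise, let $Z=\Cone f$ and let $i:Y\to Z$ be the inclusion. Since $f^*=0$, there is $s:\sC(Y)\to\sC(Z)$ with $i^*s=\mathrm{id}$. We write $s$ also for its suspension. Choose a homogeneous basis of each $\tilde H^*(Y_q)$. Together these bases form a countable family $a_\lambda\in\tilde H^{n_\lambda}(Y_{q_\lambda})$. Choose pointed maps
$$h_\lambda:\Sigma Z_{q_\lambda}\longrightarrow S_\lambda=S^{n_\lambda+1}$$
inducing nonzero multiples of the suspensions of the classes $s(a_\lambda)$. After reparametrization, we may assume that $h_\lambda$ is constant outside an interval of the suspension coordinate, and that these intervals are disjoint.

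Let $T_p$ be the compact subset of $\prod_{q_\lambda\ge p}S_\lambda$ formed by the points with at most one coordinate different from the base point. The projections make $T$ a diagram. The composites $\Sigma Z_p\to\Sigma Z_{q_\lambda}\to S_\lambda$ define a morphism $h:\Sigma Z\to T$. Put $e=h\circ\Sigma i:\Sigma Y\to T$.

The fundamental classes of the $S_\lambda$ with $q_\lambda\ge p$ form a basis of $\tilde H^*(T_p)$. Thus $\tilde H^*(T)$ is a direct sum of representable functors, and is projective. A morphism from $\sC(T)$ in $\sD(P)$ is therefore determined by its effect on cohomology. Checking on the fundamental classes gives
\begin{equation}\label{hse}
h^*=s\circ e^* .
\end{equation}

Put $X'=\Cone(\Sigma i)$ and $Y'=\Cone e$, with inclusions $j:\Sigma Z\to X'$ and $j':T\to Y'$. The map $h$ and the identity of $\Sigma Y$ induce $f':X'\to Y'$ with $f'j=j'h$. By \eqref{hse},
$$j^*f'^*=h^*j'^*=s\,e^*j'^*=0 .$$
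Since $(\Sigma i)^*$ has a right inverse, $j^*$ has a left inverse. Hence $f'^*=0$.

If $Y_q$ is acyclic for all $q>p$, then $e_p$ induces an isomorphism in cohomology, so $Y'_p$ is acyclic. Thus $I(Y')$ is contained in $I(Y)$ and omits its maximal elements. By induction, some $\Sigma^kf'$ factors through an acyclic diagram. The collapse $X'\to\Sigma^2Y$ factors through $f'$. The Puppe sequence supplies a natural map $\Sigma^2X\to X'$ whose composite with this collapse is naturally homotopic to $\Sigma^2f$, up to reversing a suspension coordinate. So $\Sigma^{k+2}f$ has the required factorization.
\end{proof}

We write $Q$ for the Hilbert cube and $D^{k+1}$ for the Euclidean unit ball bounded by $S^k$.

\begin{lem}
Let $X$ be a nonempty metrizable compact convex set. If there is a split relation $R\subset X\times X$ that misses the diagonal, then $X\times D^{k+1}\times Q$ has an acyclic map without fixed point for some $k$.
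\end{lem}

\begin{proof}
Cover $X$ by closed sets $X_1,\dots,X_N$ such that each $X_i\times X_i$ misses $R$. Let $P$ be the set of nonempty $s\subset\{1,\dots,N\}$ with $X_s=\bigcap_{i\in s}X_i\ne\emptyset$, ordered by reverse inclusion. Let $p,q$ be the projections of $R$, and put $R_s=q(p^{-1}X_s)$. Then $R_s\cap X_s=\emptyset$. Adjoining disjoint base points to the sets $X_s$, $R_s$ and $p^{-1}X_s$ gives diagrams $X_+$, $R_+$ and $(p^{-1}X)_+$.

Take derived sections over the sets $X_s$ in a left inverse $p_*\Q_R\to\Q_X$. By proper base change, this gives the second arrow of a morphism
$$\sC(R_+)\xrightarrow{q^*}\sC\bigl((p^{-1}X)_+\bigr)\longrightarrow\sC(X_+)$$
in $\sD(P)$. It commutes with the unit maps from the constant functor $\sC(S^0)=\Q$. Let $Y=\Cone(R_+\to S^0)$, and let $f$ be the composite $X_+\to S^0\to Y$. Then $f^*$ factors through the zero composite $\sC(Y)\to\sC(S^0)\to\sC(R_+)$. By Lemma 7, some $\Sigma^kf$ factors through an acyclic diagram $A$.

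Put $D=D^{k+1}$ and fix $x^0\in X$. The space $\Sigma^kY_s$ is obtained from $D\times R_s$ by collapsing each set $\{v\}\times R_s$ with $v\in S^k$. The formula
$$[v,r]\longmapsto\bigl((1-|v|)r+|v|x^0,\ v\bigr)$$
maps it to $X\times D$, and the image misses $X_s\times\{0\}$. We thus obtain maps $a_s:X_s\times S^k\to A_s$ and $b_s:A_s\to X\times D$, natural in $s$, such that
\begin{equation}\label{ab}
b_sa_s(x,v)=(x^0,v),\qquad b_s(A_s)\cap(X_s\times\{0\})=\emptyset .
\end{equation}

For a functor $E$ from $P$ to compacta, let $\hocolim E$ be its unpointed homotopy colimit. It is the compactum glued from the sets $\Delta_l\times E_{s_0}$, one for each chain $s_0<\dots<s_l$. It maps to the order complex $|P|$, with the spaces $E_s$ as fibres. Let $\Gamma$ be the mapping cylinder of the map
$$\hocolim(X_s\times S^k)\longrightarrow\hocolim(X_s\times A_s)$$
induced by $(x,v)\mapsto(x,a_s(x,v))$. Let $\tau\in[0,1]$ be the cylinder coordinate, equal to $0$ on the base. Define $\alpha,\beta:\Gamma\to X\times D$ by
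\begin{align*}
\alpha&=(x,-\tau v),&\beta&=(x^0,v)&&\text{on the cylinder},\\
\alpha&=(x,0),&\beta&=b_s(a)&&\text{on the base, for }(x,a)\in X_s\times A_s .
\end{align*}
By \eqref{ab}, these maps are well defined and have no coincidence point.

For $x\in X$, the set $P_x=\{s:x\in X_s\}$ has a least element, so $|P_x|$ is contractible. For $v\ne0$, the fibre $\alpha^{-1}(x,v)$ is $|P_x|$. The fibre $\alpha^{-1}(x,0)$ is $\hocolim(A|P_x)$. It maps onto $|P_x|$ with acyclic fibres, so it is acyclic by the Vietoris--Begle theorem \cite[\S6.9]{Sp}.

Choose an embedding $e:\Gamma\to Q$. For $z\in X\times D$ and $z'\in Q$, put
$$F(z,z')=\bigl\{(\beta(\gamma),e(\gamma)):\ \gamma\in\alpha^{-1}(z)\bigr\}.$$
The graph of $F$ is compact, so $F$ is upper semicontinuous. Its values are homeomorphic to the fibres of $\alpha$, and a fixed point would give a coincidence of $\alpha$ and $\beta$.
\end{proof}

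\section{Proof of the theorem}
By Lemma 8, it remains to find a compact convex set with a split relation that misses the diagonal. We return to real coefficients.

Let $C$ and $W$ be given by Lemma 6, and put
$$X=C\times[-2,2]^7\times[0,1].$$
Denote the last coordinate by $t$. Let $Y$ be the double mapping cylinder of $B\xleftarrow{\pi}K\xrightarrow{\pi}B$. Fix $x^0\in K$, and embed $Y$ in $X$ by
$$[x,t]\longmapsto\bigl(x^0+4t(1-t)(x-x^0),\ \pi(x),\ t\bigr),$$
the two ends being sent to $\{x^0\}\times B\times\{0\}$ and $\{x^0\}\times B\times\{1\}$. Let $S_0$ and $S_1$ be the copies of the sphere $S$ in these ends.

On a small closed neighbourhood $U'$ of $Y$ in $X$, retraction of the second coordinate defines a map $b:U'\to B$. The slice $Y\cap\{t=\frac12\}$ is the graph of $\pi$. Hence, if $U'$ is small enough, the first coordinate and $b$ map $U'\cap\{t=\frac12\}$ into $W$. Then
\begin{equation}\label{slice}
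b\text{ is $n$-null on }U'\cap\{t=\tfrac12\}\text{ for every }n .
\end{equation}
Fix a closed neighbourhood $U$ of $Y$ contained in the interior of $U'$. Put $U_0=U\cap\{t\le\frac12\}$ and $U_1=U\cap\{t\ge\frac12\}$. Let $\gamma=g\circ b:U\to G$, and consider the complexes $\cF_U=\gamma_*\R_U$ and $\cF_Y=(\gamma|Y)_*\R_Y$ on $G$.

Let $\cE$ be the complex $\bigoplus_{i\ge0}\Omega_G\,u^{-i}$ with differential $d-u\omega$, where $u$ annihilates the summand $i=0$. Its cohomology is computed by the subcomplex spanned by the elements $u^{-i}$ and $\omega u^{-i}$. Therefore
\begin{equation}\label{HE}
H^*(G;\cE)=\R\cdot1,\quad\text{in degree }0 .
\end{equation}
Let $\cE_n$ be the subcomplex formed by the summands with $i<n$. The coefficient of $u^0$ in the exterior product is a pairing $\cE_n\otimes\cL_n\to\Omega_G$. By the filtration, it identifies $\cE_n$ with the dual of $\cL_n$, and the inclusion $\cE_n\subset\cE_{n+1}$ with the dual of reduction. If $\cF$ is the direct image of $\R_Z$ under a map from a compactum $Z$ to $G$, the projection formula and Poincar\'e--Verdier duality on $G$ give natural isomorphisms
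\begin{equation}\label{dual}
\Hom(\cE_n[-i],\cF)=H^i(Z;\cL_n),\qquad
\Hom(\cF,\cE_n[3-i])=H^i(Z;\cL_n)^* .
\end{equation}

The next two lemmas construct a morphism from $\cE[-2]$ and a morphism to it. The first uses the vanishing of $y$ near $K$, and the second its nonvanishing at the finite stages.

\begin{lem}
There is a morphism $c:\cE[-2]\to\cF_U$ such that the image $c_1\in H^2(U)$ of the generator $1$ restricts to $b^*y$ on $U_0$ and to $0$ on $U_1$.
\end{lem}

\begin{proof}
Consider the classes in $H^2(U';\cL_n)$ that restrict to $b^*y$ on $\{t\le\frac12\}$ and to $0$ on $\{t\ge\frac12\}$. By \eqref{slice} and the Mayer--Vietoris sequence, they form a nonempty affine space. Its image $A_n$ in $H^2(U;\cL_n)$ is finite-dimensional by Lemma 3. The $A_n$ form an inverse system of nonempty finite-dimensional affine spaces, so there is a compatible sequence $c_n\in A_n$. By \eqref{dual}, this is a compatible sequence of morphisms $\cE_n[-2]\to\cF_U$. It extends to $\cE[-2]$, which is the homotopy colimit of the $\cE_n[-2]$.
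\end{proof}

For $a\in H^2(Y)$, put $\ell(a)=\langle a,S_0\rangle-\langle a,S_1\rangle$.

\begin{lem}
There is a morphism $\iota:\cF_Y\to\cE[-2]$ that induces $a\mapsto\ell(a)\cdot1$ on $H^2$.
\end{lem}

\begin{proof}
Multiplication by $u$ maps $\cE$ onto $\cE[-2]$ with kernel $\cE_1\cong\R_G$. This gives a distinguished triangle
$$\cE[-2]\xrightarrow{\partial}\R_G[1]\longrightarrow\cE[1]\longrightarrow .$$
By \eqref{HE}, $\partial$ induces an isomorphism $H^2(G;\cE[-2])\to H^3(G)$. By \eqref{dual} with $n=1$, the functional $\ell$ is induced by a morphism $\cF_Y\to\R_G[1]$. We show that the composite $o:\cF_Y\to\R_G[1]\to\cE[1]$ is zero. The morphism then lifts through $\partial$, and a scalar multiple of the lift is $\iota$.

Let $Y_l$ be the double mapping cylinder of $B\xleftarrow{\mu_l}B^{2^l}\xrightarrow{\mu_l}B$. It maps to $B$, and hence to $G$. Let $\cF_l$ be the direct image of $\R_{Y_l}$ on $G$. We have $Y=\varprojlim Y_l$ over $G$. Continuity of cohomology, applied to the fibres, shows that $\cF_Y$ is the homotopy colimit of the $\cF_l$. So there is an exact sequence
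$$0\to{\varprojlim}^1\Hom(\cF_l,\cE)\to\Hom(\cF_Y,\cE[1])\to\varprojlim\Hom(\cF_l,\cE[1])\to0 .$$

Fix $l$. The complex $\cF_l$ is bounded, because $Y_l$ is finite-dimensional. The quotient $\cE/\cE_n$ lies in degrees at least $2n$. For large $n$, \eqref{dual} therefore gives
$$\Hom(\cF_l,\cE)=H^3(Y_l;\cL_n)^*,\qquad\Hom(\cF_l,\cE[1])=H^2(Y_l;\cL_n)^* .$$
The first space is finite-dimensional, since $Y_l$ has the homotopy type of a finite complex. Thus the ${\varprojlim}^1$ term vanishes. The image of $o$ in the second space is the functional obtained by reducing a class modulo $u$ and evaluating it on $S_0-S_1$.

Let $a\in H^2(Y_l;\cL_n)$. Its restrictions to the two ends are $\lambda_0y$ and $\lambda_1y$ for some real numbers $\lambda_0,\lambda_1$. Their pullbacks to $B^{2^l}$ agree, so $(\lambda_0-\lambda_1)\mu_l^*y=0$. By Lemma 1, $\mu_l^*y\ne0$ in $H^2(B^{2^l};\cL_n)$ when $n$ is large. Hence $\lambda_0=\lambda_1$, and the functional is zero. This holds for every $l$, so $o=0$.
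\end{proof}

\begin{lem}
There is a split relation $R\subset X\times Y$ that misses the diagonal of $X$.
\end{lem}

\begin{proof}
We define four correspondences $\ph_i$ on closed subsets of $U\times Y$ that miss the diagonal. For $a\in H^2(Y)$, write $a_j=\langle a,S_j\rangle$.

The map $z\mapsto-g'(b(z))$, regarded as a map $U\to S_0\subset Y$, has no fixed point. Let $\ph_1$ be the correspondence on its graph. In degree $0$ it induces evaluation at a point of $S_0$. In degree $2$ it induces $a\mapsto-a_0\,b^*y$, and in all other degrees it induces zero.

The antipodal map $\sigma$ of $G$ preserves $\omega$. So it gives an isomorphism $\cE\cong\sigma_*\cE$ that preserves the section $1$. Form the composite
$$\cF_Y\xrightarrow{\iota}\cE[-2]\cong\sigma_*\cE[-2]\xrightarrow{\sigma_*c}(\sigma\gamma)_*\R_U .$$
By adjunction and proper base change, it is a correspondence $\ph_2$ on
$$\{(z,z')\in U\times Y:\ \gamma(z')=-\gamma(z)\}.$$
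By \eqref{HE} and Lemmas 9 and 10, it induces $a\mapsto(a_0-a_1)c_1$ in degree $2$, and zero in all other degrees.

The class $c_1$ vanishes on $U\setminus U_0$, and $b^*y-c_1$ vanishes on $U\setminus U_1$. By \eqref{prod}, there are $\ph_3\in\Cor(U_0\times S_1)$ and $\ph_4\in\Cor(U_1\times S_0)$ which induce $a\mapsto a_1c_1$ and $a\mapsto a_0(b^*y-c_1)$ in degree $2$, and zero in all other degrees.

Let $R_0$ be the union of these four relations, and put $\ph=\sum_i\ph_i\in\Cor(R_0)$. In degree $2$,
$$\ph^*a=-a_0\,b^*y+(a_0-a_1)c_1+a_1c_1+a_0(b^*y-c_1)=0 .$$
Thus $\ph^*$ is the homomorphism induced by a constant map with value in $S_0$.

Let $X'$ be the complement in $X$ of the interior of $U$, and put $R=R_0\cup(X'\times Y)$. This relation misses the diagonal, since $X'\cap Y=\emptyset$. Over $U$ it carries $\ph$, and over $X'$ it carries the correspondence of the constant map. Over $U\cap X'$ the relation is $(U\cap X')\times Y$, so the restrictions of these two correspondences agree by \eqref{prod}. Apply $\Hom(p_*\R_R,\cdot)$ to the exact sequence
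$$0\to\R_X\to\R_U\oplus\R_{X'}\to\R_{U\cap X'}\to0 .$$
It follows that both are restrictions of one correspondence on $R$. This correspondence sends $1$ to $1$, so $R$ is split.
\end{proof}

\noindent
{\it Proof of the theorem.} By Lemmas 11 and 8, the set $\Xi=X\times D^{k+1}\times Q$ has an acyclic map $F$ without fixed point for some $k$. It is a compact convex subset of the product of $\R^{\mathbb N}$ with the complete metrizable space containing $C$. \hfill$\Box$

\medskip\noindent
{\it Proof of the corollary.} By \cite{EM}, $\Xi$ is not an absolute retract. Suppose that $h$ maps $\Xi$ continuously into a finite-dimensional compact convex subset $L$. The coincidence theorem of \cite{EM} says that a map from a compactum onto $L$ with acyclic fibres has a coincidence with every other map to $L$. Applied to the graph of $F|L$, it gives $x\in L$ and $x'\in F(x)$ with $h(x')=x$. If such maps $h$ approximated the identity uniformly, $F$ would have a fixed point. So $\Xi$ is not admissible.

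For the first assertion, consider the composite $\cE[-2]\xrightarrow{c}\cF_U\to\cF_Y\xrightarrow{\iota}\cE[-2]$. Since $\ell(c_1|Y)=1$, its cone has no global cohomology. The cone is bounded below and has constant cohomology sheaves. The lowest nonzero one would contribute global cohomology, so the cone is zero. The stalks of $\cE$ have cohomology $\R$ in every nonnegative even degree. Hence, for a closed ball $\Delta\subset G$ centred at $1$, the restriction
$$H^i(\gamma^{-1}\Delta)\longrightarrow H^i(Y\cap\gamma^{-1}(1))$$
is nonzero for every even $i\ge2$. The first set is a neighbourhood of the second in $X$, and sheaf cohomology agrees with singular cohomology on open subsets of a convex set. Taking products with $D^{k+1}\times Q$, we obtain open sets $O',O\subset\Xi$ with $\overline{O'}\subset O$ such that
\begin{equation}\label{rank}
H_i(O';\Q)\to H_i(O;\Q)\text{ is nonzero for every even }i\ge2 .
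\end{equation}

Recall the definition from \cite{Ca2,Ca4}. A partial algebraic realization of a simplicial complex, relative to an open cover, is an augmented chain map into the singular chains of the space, defined on a subcomplex containing all vertices. For each simplex, one member of the cover must contain the images of all its faces that lie in the subcomplex. A metrizable space is an algebraic ANR if every open cover $\mathcal U$ has a refinement $\mathcal V$ such that partial realizations relative to $\mathcal V$ extend to complete ones relative to $\mathcal U$.

Suppose that $\Xi$ has this property over $\Q$. Take $\mathcal U=\{O,\Xi\setminus\overline{O'}\}$, a Lebesgue number $3\delta$ of the corresponding $\mathcal V$, and a finite $\delta$-dense set $E\subset\Xi$. Represent a class in $H_i(O';\Q)$ by a cycle $z$ of a finite complex $N$ and a map $f:|N|\to O'$. Subdivide $N$ until all simplices have images of diameter less than $\delta$. For each vertex $v$, choose $\psi(v)\in E$ within $\delta$ of $f(v)$. Let $N'$ be the abstract complex generated by the disjoint unions $s\sqcup\psi(s)$, for $s$ a simplex of $N$.

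The map $f$ and the points $\psi(v)$ define a partial realization of $N'$ relative to $\mathcal V$. A complete extension relative to $\mathcal U$ takes its values in the chains of $O$. The inclusion $N\to N'$ is contiguous to $\psi$, whose image has dimension less than the cardinality of $E$. If $i$ is at least this cardinality, $z$ therefore bounds in $N'$, and its image bounds in $O$. This contradicts \eqref{rank}. \hfill$\Box$

\end{document}
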